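\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ch}{\mathrel{\mathfrak{Ch}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The direction of a self-distributive mean]{The direction of a self-distributive mean\\ and Acz\'el's theorem without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a binary operation on a real interval which is strictly increasing in each variable and self-distributive on one side is a weighted quasi-arithmetic mean. Neither continuity nor symmetry is assumed. From this we deduce that continuity is redundant in Acz\'el's characterisation of weighted quasi-arithmetic means by bisymmetry, in any number of variables, which solves a problem of Burai, Kiss and Szokol. We first obtain continuity by letting the operation act on one-sided limits. We then show that the order relation plays the role of a Schreier relation, and that its quotient by the Chasles relation is the additive monoid of non-negative real numbers.
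\end{abstract}

\maketitle

\section{Introduction}

A \emph{weighted quasi-arithmetic mean} on a real interval $I$ is an operation of the form
\begin{equation}
\label{eqn:mean}
x*y=\varphi^{-1}\big((1-\lambda)\varphi(x)+\lambda\varphi(y)\big),
\end{equation}
where $0<\lambda<1$ and $\varphi\colon I\to\R$ is continuous and strictly increasing. The axiomatic study of quasi-arithmetic means began with Kolmogorov \cite{Kolmogorov} and Nagumo \cite{Nagumo}, who considered a sequence of operations, one for each number of variables. Acz\'el \cite{Aczel48} found a description involving a single operation: the means~\eqref{eqn:mean} are exactly the operations which are continuous, strictly increasing in each variable, reflexive (that is, $x*x=x$) and \emph{bisymmetric}, in the sense that
\begin{equation}
\label{eqn:bisymmetry}
(x*y)*(z*w)=(x*z)*(y*w).
\end{equation}
For the corresponding result in $n$ variables, see \cite{MMM}.

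A reflexive bisymmetric operation satisfies the \emph{left self-distributive law}
\begin{equation}
\label{eqn:LD}
x*(y*z)=(x*y)*(x*z),
\end{equation}
as well as its right-handed counterpart. Ryll-Nardzewski \cite{RN} and Knaster \cite{Knaster} showed that, for continuous symmetric means, \eqref{eqn:LD} can replace~\eqref{eqn:bisymmetry}. Non-symmetric solutions were studied by Hossz\'u, under differentiability assumptions \cite{Hosszu53} or assuming continuity and both distributive laws \cite{Hosszu59}. Continuous solutions of more general distributivity equations were studied by Lundberg \cite{Lundberg}.

Whether such regularity assumptions are needed is a question in the tradition of the second part of Hilbert's fifth problem \cite{Aczel89}. Burai, Kiss and Szokol \cite{BKS21} proved that continuity can be removed from Acz\'el's theorem when the operation is \emph{symmetric}. In \cite{BKS23} they weakened this hypothesis to symmetry at one pair of distinct points, which still forces $\lambda=\frac12$. They left open the general problem: \emph{is every reflexive, bisymmetric, strictly increasing operation on an interval continuous?} More recently, Kiss \cite{Kiss} constructed discontinuous examples which are not reflexive, and showed that a symmetric, bisymmetric, strictly increasing operation is a quasi-arithmetic mean between any two points at which it is reflexive. We are not aware of an answer in the non-symmetric case.

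The second half of our argument has a parallel in a construction from categorical algebra. Bourn \cite{Bourn} obtains the \emph{direction} of an affine object, namely its group of translations, by dividing the object of pairs of points by the \emph{Chasles relation}. This requires a Mal'tsev operation $x-y+z$, which cannot be built by composing a mean with itself. Ambra, Montoli and Rodelo \cite{AMR} showed how to proceed without one for Schreier extensions of monoids. They keep only the pairs lying in a reflexive and transitive, but not symmetric, relation. In such a pair the second point is obtained from the first by a \emph{unique} translation, and the Chasles quotient is described by a commutative cancellative monoid with an action. A strictly increasing operation comes with a natural candidate for this relation, the order of the interval. We borrow this language from \cite{AMR} in Sections~\ref{sec:chasles} and~\ref{sec:direction}, although we do not need the theorems proved there.

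We show here that every strictly increasing solution of~\eqref{eqn:LD} on an interval has the form~\eqref{eqn:mean} (Theorem~\ref{thm:main}). This answers the problem of Burai, Kiss and Szokol affirmatively, under a weaker hypothesis than theirs. It also removes continuity from the results of Ryll-Nardzewski and Knaster. As a consequence, for a strictly increasing bisymmetric operation in any number $n\geq2$ of variables, the points of reflexivity form an interval, on which the operation is a weighted quasi-arithmetic mean (Theorem~\ref{thm:bisymmetric}).

Both halves of the proof concern the uniqueness of translations: a translation which is trivial at one base point should be trivial at the others. In Section~\ref{sec:limits} we prove a weak form of this principle, with one-sided limits as base points, and in Section~\ref{sec:continuity} we deduce continuity from it. This is the main new step. The contradictions come from uncountable families of disjoint intervals, a device also used in \cite{BKS21}. In Sections~\ref{sec:chasles} and~\ref{sec:direction} we prove the principle in full and compute the direction. There we use the displacement group, familiar from the theory of quandles \cite{Joyce}, and H\"older's theorem; we claim no priority for the resulting classification when continuity is assumed from the start. Section~\ref{sec:bisymmetry} treats bisymmetric operations. Finally, a short appendix shows that for general algebras a Chasles relation alone does not give an affine representation, which answers a question of Kearnes and Szendrei \cite{KS}.

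\section{Definition and first properties of increasing shelves}
\label{sec:shelves}

Throughout, $I$ denotes an interval of $\R$ with more than one point. It may be bounded or not, and it may or may not contain its endpoints. A set with an operation satisfying~\eqref{eqn:LD} is often called a (left) \emph{shelf}.

\begin{definition}
An \emph{increasing shelf} is a pair $(I,*)$, where $*\colon I\times I\to I$ is strictly increasing in each variable and satisfies~\eqref{eqn:LD}. A \emph{subshelf} is a subset of $I$ closed under $*$; it need not be an interval.
\end{definition}

We write $L_x(y)=x*y$. Thus~\eqref{eqn:LD} says that each $L_x$ is an endomorphism of $(I,*)$.

\begin{lemma}
\label{lemma:first}
Let $(I,*)$ be an increasing shelf. Then:
\begin{enumerate}
\item $x*x=x$ for all $x\in I$;
\item if $x<y$, then $x<x*y<y$ and $x<y*x<y$;
\item $L_x(I)$ is a subshelf for all $x\in I$;
\item the interval $-I$, with the operation $(x,y)\mapsto-\big((-x)*(-y)\big)$, is an increasing shelf.
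\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eqn:LD} we have $x*(x*x)=(x*x)*(x*x)$. Strict monotonicity in the first variable gives (1), and (2) follows from (1) by strict monotonicity. Point (3) holds because $L_x$ is an endomorphism, and (4) is immediate.
\end{proof}

We call the shelf in (4) the \emph{mirror} of $(I,*)$. Thanks to it, a statement proved for all increasing shelves remains true when every inequality is reversed.

Two properties of the real line will be used repeatedly: intervals are connected, and a family of pairwise disjoint non-empty open intervals is countable. The following examples show the role of these properties and of the other hypotheses.

\begin{examples}
\label{examples}
\leavevmode
\begin{enumerate}
\item Every weighted quasi-arithmetic mean defines an increasing shelf.
\item Every reflexive, bisymmetric, strictly increasing operation on $I$ defines an increasing shelf, since
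\[x*(y*z)=(x*x)*(y*z)=(x*y)*(x*z).\]
\item On $[0,1]$, let $x*y=\max(x,y)$ if $x,y\geq\frac12$, and $x*y=\min(x,y)$ otherwise. This operation is associative, commutative and reflexive, hence bisymmetric and self-distributive. It is non-decreasing, but discontinuous at $(\frac12,1)$. So strictness is needed.
\item Order $\Q\times\Q$ or $[0,1]\times[0,1]$ lexicographically, and let $*$ be the componentwise arithmetic mean. The operation is strictly increasing and satisfies~\eqref{eqn:LD}. It has no representation~\eqref{eqn:mean}, because the points $L_{(0,0)}^n(1,0)=(2^{-n},0)$ all lie above $(0,1)$. The first chain is countable but not connected. The second is connected but has uncountably many disjoint open intervals.
\item On $[0,\infty)$, let $x*y=\lfloor x\rfloor+\lfloor y\rfloor+\frac12(\{x\}+\{y\})$, where $\{x\}$ is the fractional part of $x$. This operation is bisymmetric, strictly increasing and discontinuous. It is reflexive exactly at the points of $[0,1)$.
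\end{enumerate}
\end{examples}

\section{Action induced on one-sided limits}
\label{sec:limits}

Fix an increasing shelf $(I,*)$, and let $I^-$ be the set of points of $I$ other than its least element, if there is one. For $u\in I$ and $c\in I^-$, put
\[
u\cdot c=\sup\{u*t:\ t\in I,\ t<c\}.
\]
This is the left limit of $L_u$ at $c$. Since $L_u$ is strictly increasing,
\begin{equation}
\label{eqn:limit}
u*t<u\cdot c\leq u*c\qquad\text{for all } t<c.
\end{equation}
In particular $u\cdot c\in I^-$. The third point of the next lemma says that this is an action of the shelf $I$ on the set $I^-$.

\begin{lemma}
\label{lemma:action}
For $u,v\in I$ and $c,c'\in I^-$:
\begin{enumerate}
\item if $c<c'$, then $u\cdot c<u\cdot c'$;
\item the map $u\mapsto u\cdot c$ is non-decreasing and not constant;
\item $u\cdot(v\cdot c)=(u*v)\cdot(u\cdot c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eqn:limit}, $u\cdot c\leq u*c<u\cdot c'$.

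(2) Monotonicity is clear. For $t<c$ we have $t<c*t<c$, so $c\cdot c=c$. On the other hand, $u\cdot c\leq u*c<c$ whenever $u<c$.

(3) By~\eqref{eqn:limit}, the points $v*t$ with $t<c$ form a cofinal subset of $\{s\in I: s<v\cdot c\}$. Hence
\[u\cdot(v\cdot c)=\sup_{t<c}\,u*(v*t).\]
For the same reason, $(u*v)\cdot(u\cdot c)=\sup_{t<c}\,(u*v)*(u*t)$. The two suprema agree by~\eqref{eqn:LD}.
\end{proof}

Strict monotonicity in $u$ could, a priori, be lost in the limit. We therefore study the non-empty fibres of the map $u\mapsto u\cdot c$, which we call the \emph{$c$-classes}. They partition $I$ into intervals, possibly reduced to a point. The key fact is that points which act alike on $c$ also act alike on the image of $c$.

\begin{proposition}
\label{prop:transport}
Let $c\in I^-$, let $U$ be a $c$-class, and let $c'$ be the common value of $u\cdot c$ for $u\in U$. Then:
\begin{enumerate}
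\item the map $u\mapsto u\cdot c'$ is constant on $U$;
\item if $u\in U$, $v\in I$ and $u*v\in U$, then $v\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $u,v\in U$, Lemma~\ref{lemma:action}(3) gives
\[
u\cdot c'=u\cdot(v\cdot c)=(u*v)\cdot(u\cdot c)=(u*v)\cdot c'.
\]
If $u$ is not the greatest element of $U$, choose $v>u$ in $U$. Then $u*v>u$, and the monotone map $w\mapsto w\cdot c'$ is constant on $[u,u*v]$. Likewise, if $u$ is not the least element of $U$, the map is constant on a left neighbourhood of $u$. Its restriction to $U$ is therefore locally constant, and $U$ is connected.

(2) By Lemma~\ref{lemma:action}(3) and point (1),
\[
u\cdot(v\cdot c)=(u*v)\cdot c'=u\cdot c'.
\]
Lemma~\ref{lemma:action}(1) now gives $v\cdot c=c'$.
\end{proof}

\begin{corollary}
\label{cor:uncountable}
For every $c\in I^-$, the set $\{u\cdot c: u\in I\}$ is uncountable.
\end{corollary}

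\begin{proof}
We must show that there are uncountably many $c$-classes. They form a chain $\mathcal{C}$ under the order inherited from $I$, and $\mathcal{C}$ has at least two elements by Lemma~\ref{lemma:action}(2).

We claim that $\mathcal{C}$ is densely ordered. Suppose that $U<V$ are consecutive classes. Then $U\cup V$ is an interval, so $U$ has a greatest element or $V$ has a least one. In the first case, let $m=\max U$ and $v\in V$. Since $m<v*m<v$, we have $v*m\in V$, and Proposition~\ref{prop:transport}(2) gives $m\in V$, which is absurd. In the second case, let $m=\min V$ and $u\in U$. Then $u<u*m<m$, so $u*m\in U$ and hence $m\in U$, again absurd.

If $\mathcal{C}$ were countable, then, after removal of its endpoints, it would be isomorphic to $\Q$ by Cantor's theorem. An irrational cut would split $\mathcal{C}$ into a non-empty lower part with no greatest element and a non-empty upper part with no least element. Taking unions of classes, we would obtain a splitting of $I$ with the same properties. This contradicts the connectedness of $I$.
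\end{proof}

\section{Barriers and continuity}
\label{sec:continuity}

We now single out the points which cannot be reached from below by averaging with a nearby point above them.

\begin{definition}
A point $c\in I^-$ is a \emph{barrier} if there is $e\in I$ with $e>c$ for which at least one of the following conditions holds:
\begin{enumerate}
\item[$(B_1)$] $e*t<c$ for all $t<c$;
\item[$(B_2)$] $t*e<c$ for all $t<c$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma:barriers}
In an increasing shelf:
\begin{enumerate}
\item the set of barriers is countable;
\item if $c$ is a barrier, so is $u\cdot c$ for every $u\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both conditions survive when $e$ is replaced by a point of $(c,e)$, so we may take $e$ rational. Fix a rational $e\in I$, and let $h$ be one of the two maps $t\mapsto e*t$ and $t\mapsto t*e$. It is enough to prove that
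\[
B=\{c\in I^-:\ c<e \text{ and } h(t)<c \text{ for all } t<c\}
\]
is countable. For $c\in B$ we have $c<h(c)$ by Lemma~\ref{lemma:first}(2). If $c<c'$ are in $B$, then $h(c)<c'$. So the intervals $(c,h(c))$, for $c\in B$, are non-empty and pairwise disjoint.

(2) Let $e$ witness that $c$ is a barrier, and put $c'=u\cdot c$ and $e'=u*e$. Then $c'\leq u*c<e'$. Given $s<c'$, choose $t<c$ with $s<u*t$. If $(B_1)$ holds, then $e*t<c$, and~\eqref{eqn:limit} yields
\[
e'*s<(u*e)*(u*t)=u*(e*t)<c'.
\]
If $(B_2)$ holds, we obtain in the same way
\[
s*e'<(u*t)*(u*e)=u*(t*e)<c'. \qedhere
\]
\end{proof}

Comparing this lemma with Corollary~\ref{cor:uncountable}, we get:

\begin{proposition}
\label{prop:no_barriers}
An increasing shelf has no barriers.
\end{proposition}

\begin{corollary}
\label{cor:dense}
Every subshelf $S$ of an increasing shelf is dense in its convex hull.
\end{corollary}

\begin{proof}
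Suppose that a point $m$ of the convex hull of $S$ is not in the closure of $S$. Put
\[a=\sup\{s\in S:s<m\},\qquad b=\inf\{s\in S:s>m\}.\]
Then $a,b\in I$, $a<b$, and $S$ does not meet $(a,b)$.

First we find $s\in S$ with $s\leq a$ and $s*b>a$. If $a\in S$, take $s=a$. Otherwise $a\in I^-$, and $(B_2)$ fails for $c=a$ and $e=b$. So $t*b\geq a$ for some $t<a$, and any $s\in S\cap(t,a)$ will do.

Next we find $s'\in S$ with $s'\geq b$ and $s*s'<b$. If $b\in S$, take $s'=b$. Otherwise $b$ is not the greatest element of $I$, and $(B_1)$ fails in the mirror shelf for $c=-b$ and $e=-s$. So $s*t\leq b$ for some $t>b$, and any $s'\in S\cap(b,t)$ will do.

Now $a<s*b\leq s*s'<b$, while $s*s'\in S$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:continuity}
The operation of an increasing shelf is continuous.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:first}(3) and Corollary~\ref{cor:dense}, the image of the increasing map $L_u$ is dense in its convex hull. Hence $L_u$ has no jumps, and is continuous, for every $u\in I$.

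Suppose that $*$ is not continuous in the first variable at $(x,y)$. Passing to the mirror if necessary, we may assume that the jump is on the right. Thus $x$ is not the greatest element of $I$, and there is $m\in I$ such that
\[x*y<m<x'*y\qquad\text{for all }x'>x.\]
For $u\in I$, let $J_u$ be the non-empty open interval with endpoints $u*(x*y)$ and $u*m$. If $u<v$, then $u*x<v*x$, and the continuity of $L_u$ provides $x'>x$ with $u*x'<v*x$. It follows that
\[
u*m<u*(x'*y)=(u*x')*(u*y)<(v*x)*(v*y)=v*(x*y).
\]
So the uncountably many intervals $J_u$ are pairwise disjoint, which is impossible.

Thus $*$ is continuous in each variable. Being also monotone in each variable, it is jointly continuous.
\end{proof}

\begin{corollary}
\label{cor:contraction}
For all $p,t\in I$, the sequence $L_p^n(t)$ converges to $p$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:first}, the sequence is monotone and lies between $p$ and $t$. Its limit is fixed by the continuous map $L_p$, whose only fixed point is $p$.
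\end{proof}

\section{The Chasles relation of an increasing shelf}
\label{sec:chasles}

A translation may carry a point out of the interval, so we begin by enlarging the shelf. Let us call an increasing shelf \emph{full} if its underlying interval is $\R$ and all the maps $L_x$ are bijective.

\begin{proposition}
\label{prop:full}
Every increasing shelf $(I,*)$ admits a continuous, strictly increasing homomorphism into a full increasing shelf.
\end{proposition}

\begin{proof}
Fix an interior point $o$ of $I$, and let $X$ be the colimit of the sequence
\[I\xrightarrow{\ L_o\ }I\xrightarrow{\ L_o\ }I\xrightarrow{\ L_o\ }\cdots.\]
Thus $X$ is the increasing union of the images of injections $\iota_n\colon I\to X$ satisfying $\iota_n=\iota_{n+1}L_o$. As $L_o$ is a strictly increasing endomorphism, $X$ inherits a total order and a strictly increasing operation satisfying~\eqref{eqn:LD}.

By Theorem~\ref{thm:continuity}, $L_o(I)$ is an interval, so each $\iota_n(I)$ is convex in $X$. Consequently $X$ is densely ordered, is Dedekind complete, and has a countable dense subset. It has no endpoints, because $L_o$ maps $I$ into its interior. By Cantor's characterisation of the real line, we may identify the ordered set $X$ with $\R$. Then $(X,*)$ is an increasing shelf, to which the results of Section~\ref{sec:continuity} apply. The increasing map $\iota_0$ is continuous, since its image is an interval.

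Write $o$ also for the common value of the $\iota_n(o)$. The equality $\iota_n(t)=o*\iota_{n+1}(t)$ shows that $L_o$ is bijective on $X$. Now let $x>o$. The image of $L_x$ is an interval, unbounded above because $L_x\geq L_o$. Suppose that it has a lower bound $m$. Applying the automorphism $L_o^n$, we get
\[L_o^n(x)*s\geq L_o^n(m)\qquad\text{for all } s\in X.\]
Letting $n\to\infty$ and using Corollary~\ref{cor:contraction}, we obtain $o*s\geq o$ for all $s$, which is false for $s<o$. Hence $L_x$ is bijective. The case $x<o$ follows by passing to the mirror.
\end{proof}

For the rest of this section, $(\R,*)$ is a full increasing shelf. Each $L_x$ is then an automorphism, and every automorphism $g$ satisfies
\begin{equation}
\label{eqn:conjugation}
gL_xg^{-1}=L_{g(x)}.
\end{equation}
Put $\delta(x,y)=L_yL_x^{-1}$, and let $D$ be the group generated by these increasing automorphisms. Since $\delta(x,y)^{-1}=\delta(y,x)$, every element of $D$ is a product of finitely many of them. By~\eqref{eqn:conjugation},
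\begin{equation}
\label{eqn:delta}
L_p\,\delta(x,y)\,L_p^{-1}=\delta\big(L_p(x),L_p(y)\big),
\end{equation}
so each $L_p$ normalises $D$. We call the elements of $D$ \emph{translations}.

\begin{proposition}
\label{prop:unique}
For all $x,y\in\R$ there is a unique $g\in D$ such that $g(x)=y$.
\end{proposition}

\begin{proof}
For existence, consider the set $J=\{z*x:z\in\R\}$. It is an interval containing $x$ in its interior. It is mapped into itself by $L_x^{-1}$, because $L_x^{-1}(z*x)=L_x^{-1}(z)*x$. By Corollary~\ref{cor:contraction}, $L_x^n(y)\in J$ for large $n$, whence $y\in J$. Writing $y=z*x$, we have $\delta(x,z)(x)=y$.

For uniqueness, it is enough to show that a translation
\[g=\delta(x_1,y_1)\cdots\delta(x_r,y_r)\]
with a fixed point $p$ is the identity. By~\eqref{eqn:conjugation}, $g$ commutes with $L_p$. So~\eqref{eqn:delta} gives, for every $n$,
\begin{equation}
\label{eqn:shrink}
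g=L_p^n\,g\,L_p^{-n}=\delta\big(L_p^n(x_1),L_p^n(y_1)\big)\cdots\delta\big(L_p^n(x_r),L_p^n(y_r)\big).
\end{equation}
The map $(x,t)\mapsto L_x^{-1}(t)$ is continuous, because the inequalities $L_x^{-1}(t)<s$ and $L_x^{-1}(t)>s$ are equivalent to the open conditions $t<x*s$ and $t>x*s$. Hence $(x,y,t)\mapsto\delta(x,y)(t)$ is continuous. By Corollary~\ref{cor:contraction}, the right-hand side of~\eqref{eqn:shrink} converges pointwise to $\delta(p,p)^r=\id$. Therefore $g=\id$.
\end{proof}

Order $D$ pointwise, so that $g\leq h$ means $g(t)\leq h(t)$ for all $t$. This order is invariant under composition on both sides. The graphs of two distinct translations do not meet, so by the intermediate value theorem one of them lies strictly above the other. Thus the order is total, and for each $x$ the map $g\mapsto g(x)$ is an isomorphism of ordered sets $D\to\R$.

Consider now the monoid and the relation
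\[
K=\{a\in D:a\geq\id\},\qquad R=\{(x,y)\in\R^2:x\leq y\}.
\]
The relation $R$ is compatible with $*$, reflexive and transitive. By what we have just seen, it has the property enjoyed by the Schreier relations of \cite{AMR}:

\begin{corollary}
\label{cor:schreier}
One has $(x,y)\in R$ if and only if $y=a(x)$ for some $a\in K$. This $a$ is unique.
\end{corollary}

We denote this element by $\gamma(x,y)$. Uniqueness gives the Chasles identities
\begin{equation}
\label{eqn:chasles}
\gamma(x,x)=\id,\qquad\gamma(y,z)\,\gamma(x,y)=\gamma(x,z)\qquad(x\leq y\leq z).
\end{equation}
In \cite{AMR} the commutativity of $K$ is a hypothesis. Here it follows from H\"older's theorem (see \cite[Chapter IV]{Fuchs}): \emph{a group with an archimedean total order, invariant under multiplication on both sides, is isomorphic as an ordered group to a subgroup of $(\R,+)$}.

\begin{proposition}
\label{prop:holder}
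There is an isomorphism of ordered groups $\psi\colon D\to(\R,+)$. In particular, $K$ is a commutative and cancellative monoid, isomorphic to $([0,\infty),+)$.
\end{proposition}

\begin{proof}
Let $g>\id$. The increasing sequence $g^n(0)$ is unbounded, since a finite limit would be a fixed point of $g$. For any $h\in D$ we therefore have $g^n(0)>h(0)$, and so $g^n>h$, for large $n$. Thus $D$ is archimedean, and it is isomorphic to a subgroup $H$ of $\R$. As an ordered set, $H$ is isomorphic to $\R$. So $H$ is not cyclic, and hence is dense in $\R$. A dense subgroup which is Dedekind complete is the whole of $\R$.
\end{proof}

Define the \emph{Chasles relation} on $R$ by
\[
(x,y)\Ch(x',y')\iff x'=a(x)\text{ and }y'=a(y)\text{ for some }a\in K.
\]
Like $R$, it is reflexive and transitive but not symmetric.

\begin{corollary}
The map $\gamma\colon R\to K$ identifies $K$ with the quotient of $R$ by the equivalence relation generated by the Chasles relation.
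\end{corollary}

\begin{proof}
The map $\gamma$ is surjective, and $\gamma(a(x),a(y))=a\,\gamma(x,y)\,a^{-1}=\gamma(x,y)$ by commutativity. Conversely, suppose that $\gamma(x,y)=\gamma(x',y')=b$ with, say, $x\leq x'$. For $a=\gamma(x,x')$ we have $y'=ba(x)=ab(x)=a(y)$, so $(x,y)\Ch(x',y')$.
\end{proof}

\section{The direction and the representation theorem}
\label{sec:direction}

The operation of a full increasing shelf induces an action on the monoid $K$.

\begin{lemma}
\label{lemma:eta}
The formula $\eta(a)=L_p\,a\,L_p^{-1}$ defines an automorphism of $K$ which does not depend on $p$, and
\begin{equation}
\label{eqn:eta}
\gamma(p*x,p*y)=\eta\big(\gamma(x,y)\big)\qquad\text{for all } p\in\R \text{ and } (x,y)\in R.
\end{equation}
Moreover, there is $\lambda>0$ such that $\psi(\eta(a))=\lambda\psi(a)$ for all $a\in K$.
\end{lemma}

\begin{proof}
Conjugation by $L_p$ is an order-preserving automorphism of $D$. It does not depend on $p$, because $L_qL_p^{-1}$ belongs to the commutative group $D$. The translation $L_p\,\gamma(x,y)\,L_p^{-1}$ sends $p*x$ to $p*y$, which proves~\eqref{eqn:eta}. Finally, every order-preserving automorphism of $(\R,+)$ is multiplication by a positive number.
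\end{proof}

We call the pair $(K,\eta)$ the \emph{direction} of the full shelf. It corresponds to the semimodule which \cite{AMR} attaches to a Schreier extension. In our situation the direction determines the operation.

\begin{theorem}
\label{thm:main}
Let $*\colon I\times I\to I$ be strictly increasing in each variable, and suppose that $x*(y*z)=(x*y)*(x*z)$ for all $x,y,z\in I$. Then there are a continuous, strictly increasing map $\varphi\colon I\to\R$ and a number $\lambda\in(0,1)$ such that
\[
\varphi(x*y)=(1-\lambda)\varphi(x)+\lambda\varphi(y)\qquad\text{for all } x,y\in I.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:full}, we may assume that the shelf is full. For $t\in\R$, let $g_t$ be the translation sending $0$ to $t$, and put $\varphi(t)=\psi(g_t)$. Then $\varphi$ is an increasing bijection of $\R$, hence continuous. For $x\leq y$ we have $\gamma(x,y)=g_yg_x^{-1}$, so
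\[\psi\big(\gamma(x,y)\big)=\varphi(y)-\varphi(x).\]
Applying $\psi$ to~\eqref{eqn:eta}, we obtain
\[
\varphi(p*y)-\varphi(p*x)=\lambda\big(\varphi(y)-\varphi(x)\big)
\]
for $x\leq y$, and then for all $x,y$ by exchanging them. Taking $p=x$ gives the required formula. For $x<y$ we have $x*y<y$, so $\lambda<1$.
\end{proof}

Exchanging the two variables gives the same conclusion for the right self-distributive law. Together with Examples~\ref{examples}(1) and (2), this yields:

\begin{corollary}
\label{cor:equivalent}
For an operation $*\colon I\times I\to I$ which is strictly increasing in each variable, the following are equivalent:
\begin{enumerate}
\item $*$ is left self-distributive;
\item $*$ is right self-distributive;
\item $*$ is reflexive and bisymmetric;
\item $*$ is a weighted quasi-arithmetic mean.
\end{enumerate}
\end{corollary}

The implication $(3)\Rightarrow(4)$ is the solution of the problem of Burai, Kiss and Szokol.

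\section{Bisymmetric operations in several variables}
\label{sec:bisymmetry}

An operation $F\colon I^n\to I$ is \emph{bisymmetric} if, for every $n\times n$ matrix $(x_{ij})$ with entries in $I$,
\begin{multline*}
F\big(F(x_{11},\dots,x_{1n}),\dots,F(x_{n1},\dots,x_{nn})\big)\\
=F\big(F(x_{11},\dots,x_{n1}),\dots,F(x_{1n},\dots,x_{nn})\big).
\end{multline*}
To pass from two variables to $n$ we need a standard fact about Jensen's equation, whose short proof we include.

\begin{lemma}
\label{lemma:jensen}
Let $J$ be an interval, let $0<\lambda<1$, and let $G\colon J^n\to\R$ be non-decreasing in each variable. If
\[G\big((1-\lambda)\mathbf{x}+\lambda\mathbf{y}\big)=(1-\lambda)G(\mathbf{x})+\lambda G(\mathbf{y})\]
for all $\mathbf{x},\mathbf{y}\in J^n$, then $G$ is affine.
\end{lemma}

\begin{proof}
Fix $\mathbf{x},\mathbf{y}$, and let $T$ be the set of those $\tau\in[0,1]$ for which the displayed equality holds with $\tau$ in place of $\lambda$. This set contains $0$ and $1$ and is closed under $(\sigma,\tau)\mapsto(1-\lambda)\sigma+\lambda\tau$. By Corollary~\ref{cor:dense}, it is dense in $[0,1]$.

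If $\mathbf{x}$ and $\mathbf{y}$ differ in only one coordinate, then $G$ is monotone along the segment joining them, and so $T=[0,1]$. Hence $G$ is affine in each variable separately. It is therefore a polynomial, and in particular continuous. It follows that $T=[0,1]$ for all $\mathbf{x},\mathbf{y}$.
\end{proof}

The next theorem does not assume reflexivity. For symmetric operations in two variables, it reduces to the result of Kiss \cite{Kiss} recalled in the Introduction.

\begin{theorem}
\label{thm:bisymmetric}
Let $n\geq2$, and let $F\colon I^n\to I$ be bisymmetric and strictly increasing in each variable. Then the set
\[E=\{x\in I:F(x,\dots,x)=x\}\]
is convex. If it has more than one point, there are a continuous, strictly increasing map $\varphi\colon E\to\R$ and positive numbers $\lambda_1,\dots,\lambda_n$ with sum $1$ such that
\[
F(x_1,\dots,x_n)=\varphi^{-1}\big(\lambda_1\varphi(x_1)+\dots+\lambda_n\varphi(x_n)\big)\qquad\text{for all } x_1,\dots,x_n\in E.
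\]
In particular, if $F$ is reflexive, it is a weighted quasi-arithmetic mean on $I$.
\end{theorem}

\begin{proof}
Put $x*y=F(x,y,\dots,y)$. This operation is strictly increasing in each variable. Applying bisymmetry to the matrix with rows $(x_i,y_i,\dots,y_i)$, we get
\begin{equation}
\label{eqn:hom}
F(x_1*y_1,\dots,x_n*y_n)=F(x_1,\dots,x_n)*F(y_1,\dots,y_n).
\end{equation}
The case $x_2=\dots=x_n$, $y_2=\dots=y_n$ shows that $*$ is bisymmetric. Hence $E=\{x:x*x=x\}$ is closed under $*$, and the restriction of $*$ to $E$ satisfies~\eqref{eqn:LD}.

Let $a<b$ be points of $E$, and put $E'=E\cap[a,b]$. This is the set of fixed points of the increasing map $x\mapsto x*x$ of $[a,b]$ into itself. By the Knaster--Tarski theorem, $E'$ is a complete chain. It is closed under $*$, and it is densely ordered, since $x<x*y<y$ for $x<y$ in $E'$. Being a densely ordered subset of $\R$, it has a countable order-dense subset. So $E'$ is order-isomorphic to $[0,1]$. Transporting $*$ along such an isomorphism and applying Theorem~\ref{thm:main}, we obtain an increasing bijection $\theta$ from $E'$ onto a compact interval, and $\mu\in(0,1)$, such that
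\begin{equation}
\label{eqn:theta}
\theta(x*y)=(1-\mu)\theta(x)+\mu\theta(y)\qquad\text{for all } x,y\in E'.
\end{equation}

Suppose that some $z\in[a,b]$ is not in $E'$. As $E'$ is complete, either $E'\cap[a,z)$ has a greatest element or $E'\cap(z,b]$ has a least one. Reversing the order if necessary, assume that $e=\max\big(E'\cap[a,z)\big)$ exists. Let $u<v$ be in $E'$. By~\eqref{eqn:theta}, there is $e'\in E'$ with $e'>e$ and $u*e'<v*e$. Necessarily $e'>z$, so $u*z<v*e$. The non-empty real intervals $(u*e,u*z)$, for $u\in E'$, are therefore pairwise disjoint. This is impossible, as $E'$ is uncountable. Hence $E'=[a,b]$, and $E$ is convex.

If $E$ has more than one point, then $(E,*)$ is an increasing shelf; let $\varphi$ and $\lambda$ be given by Theorem~\ref{thm:main}. By monotonicity, $F$ sends each tuple in $E^n$ to a point between its least and greatest entries, so $F(E^n)\subseteq E$. Define
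\[G(t_1,\dots,t_n)=\varphi\Big(F\big(\varphi^{-1}(t_1),\dots,\varphi^{-1}(t_n)\big)\Big)\]
on $\varphi(E)^n$. By~\eqref{eqn:hom} and Lemma~\ref{lemma:jensen}, $G(t_1,\dots,t_n)=\lambda_0+\lambda_1t_1+\dots+\lambda_nt_n$ for some real numbers $\lambda_i$. Strict monotonicity gives $\lambda_1,\dots,\lambda_n>0$. The identity $G(t,\dots,t)=t$ gives $\lambda_0=0$ and $\lambda_1+\dots+\lambda_n=1$.
\end{proof}

\begin{remark}
The conclusion cannot be extended from $E$ to $I$. In Example~\ref{examples}(5) one has $E=[0,1)$, and the operation is discontinuous on $[0,\infty)$.
\end{remark}

\appendix
\section{A Chasles relation without an affine representation}

In Section~\ref{sec:chasles}, the order was used to make the direction commutative. One may ask whether, for an arbitrary algebra $C$, a relation of Chasles type is enough to give an affine representation. Recall that $C$ is \emph{abelian} if the diagonal is a class of some congruence on $C^2$. It is \emph{quasi-affine} if it embeds in an abelian group in such a way that each of its operations is the restriction of an affine map. Kearnes and Szendrei \cite{KS} asked whether $C$ must be quasi-affine if some congruence on $C^2$ has the diagonal as a class and is a complement of both projection kernels.

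\begin{proposition}
There is a five-element algebra which has such a congruence and is not quasi-affine.
\end{proposition}

\begin{proof}
Let $C=\mathbb{Z}/3\cup\{d,\infty\}$, and put $\chi(\infty)=1$ and $\chi(x)=0$ for $x\neq\infty$. For $i\in\{0,1\}\subseteq\mathbb{Z}/3$, define commutative operations
\[
f_i(x,y)=i+\chi(x)+\chi(y)\in\mathbb{Z}/3,\qquad
g_i(x,y)=\begin{cases}d&\text{if }\chi(x)=\chi(y),\\ i&\text{otherwise.}\end{cases}
\]
Let $\Delta$ be the equivalence relation on $C^2$ whose classes with more than one element are the diagonal, the two sets $\{(j,j+k):j\in\mathbb{Z}/3\}$ for $k=1,2$, and the two sets $\{(d,i),(i,d)\}$ for $i=0,1$. Both projections are injective on each class, so $\Delta$ meets their kernels trivially. Its join with either kernel is the total relation, because the diagonal is a class.

The operations of $C^2$ depend only on the values of $\chi\times\chi$, which is constant on every class other than the diagonal. To see that $\Delta$ is a congruence, it is thus enough to check that, for each operation $h$, the class of $(h(p,y),h(p,y'))$ does not depend on $p$. If $\chi(y)=\chi(y')$, this class is the diagonal. Otherwise the pair has difference $\chi(y')-\chi(y)$ when $h=f_i$, and it is $(d,i)$ or $(i,d)$ when $h=g_i$.

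Every affine binary map satisfies $h(x,x)+h(y,y)=h(x,y)+h(y,x)$. Suppose that $x\mapsto[x]$ is a quasi-affine representation of $C$, and take $x=d$, $y=\infty$. The four operations give
\[
[0]+[2]=2[1],\qquad [1]+[0]=2[2],\qquad 2[d]=2[0],\qquad 2[d]=2[1].
\]
The first two equalities imply $3([1]-[0])=0$, and the last two imply $2([1]-[0])=0$. Hence $[0]=[1]$, contradicting injectivity.
\end{proof}

\end{document}
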